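# The Valdivia–Vogt table on manifolds, via smooth compactly supported orthonormal wavelets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bargetz, Debrouwere and Nigsch proved that one Wilson basis realizes all the sequence space representations in the Valdivia–Vogt table on Euclidean space. We prove that one orthonormal basis realizes the same table on every connected noncompact Riemannian manifold of bounded geometry. The same basis also represents the Besov and Triebel–Lizorkin spaces of all orders, with all moderate weights. In particular it is unconditional in $L^p$ for $1<p<\infty$, which fails for Wilson bases unless $p=2$. The basis consists of compactly supported $C^\infty$ wavelets, which we construct on every manifold of bounded geometry, compact or not. We deduce common bases of test function and distribution spaces on arbitrary connected manifolds and arbitrary open subsets of $\mathbb R^d$.

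## 1. Introduction

### 1.1 Known results

The Valdivia–Vogt table, which goes back to [Va, Vo], lists the following isomorphisms ($1\le p\le\infty$):

$$
\begin{array}{cccccccc}
\mathscr D&\mathscr D^F&\mathscr S&\mathscr D_{L^p}&\dot{\mathscr B}&\mathscr O_C&\mathscr O_M&\mathscr E\\
\mathbb C^{(\mathbb N)}\hat\otimes_\iota s&\mathbb C^{(\mathbb N)}\hat\otimes s&s\hat\otimes s&\ell^p\hat\otimes s&c_0\hat\otimes s&s'\hat\otimes_\iota s&s'\hat\otimes s&\mathbb C^{\mathbb N}\hat\otimes s\\[2mm]
\mathscr E'&\mathscr O_M'&\mathscr O_C'&\mathscr D'_{L^p}&\dot{\mathscr B}'&\mathscr S'&\mathscr D'\\
\mathbb C^{(\mathbb N)}\hat\otimes s'&s\hat\otimes_\iota s'&s\hat\otimes s'&\ell^p\hat\otimes s'&c_0\hat\otimes s'&s'\hat\otimes s'&\mathbb C^{\mathbb N}\hat\otimes s'
\end{array}\tag{VV}
$$

Bargetz [Ba] showed that each half of the table can be made commutative. Bargetz, Debrouwere and Nigsch [BDN, Theorems 1.1 and 1.2] showed that on $\mathbb R$ all these isomorphisms are restrictions of the coefficient map of a single orthonormal Wilson basis. They point out that tensor products extend this to $\mathbb R^d$.

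Debrouwere, Neyt and Vindas [DNV] obtained a ten-space commutative table on the half-line, and hence on open sets diffeomorphic to $\mathbb R^d$. Debrouwere and Neyt [DN] treated translation-modulation invariant and ultradifferentiable spaces in the Euclidean setting. These works rely on the Euclidean group structure. Moreover, Wilson bases are not unconditional in $L^p$ for $p\ne2$ [FGW].

Outside $\mathbb R^d$, the general wavelet constructions known to me are of two kinds.

* **Bases of finite smoothness.** These exist on compact manifolds [CF, DS] and on arbitrary Euclidean domains [T3]. Hölder continuous orthonormal wavelets exist on spaces of homogeneous type [AH]. Such systems cannot be bases of $\mathscr D$.
* **Smooth redundant frames.** These exist on spheres [NPW] and on doubling Dirichlet spaces [CKP]. Bownik, Dziedziul and Kamont [BDK] constructed smooth Parseval frames on general Riemannian manifolds. For compact manifolds they characterized Besov and Triebel–Lizorkin spaces by the frame coefficients. The coefficient map of a redundant frame is not onto, so it is not a sequence space representation.

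On the line, compactly supported $C^\infty$ nonstationary orthonormal wavelets were constructed in [BN, CD].

### 1.2 New results

Manifolds are second countable, without boundary, and of dimension $d\ge1$. Let $M$ have *bounded geometry*: its injectivity radius is positive, and the curvature tensor and all its covariant derivatives are bounded. Write $\rho$ for the distance (infinite between components) and $|S|$ for the volume of a set. Let $\Delta\ge0$ be the Laplacian, and put $\|f\|_{H^\sigma}=\|(1+\Delta)^{\sigma/2}f\|_2$ and $\langle f,g\rangle=\int fg$.

**Theorem A.** *There are scales $h_j=h_0A^{-j}$ with $A\geq 2$, and maximal $h_j$-separated sets $X_0\subset X_1\subset\cdots\subset M$, with the following property. Put $\Lambda_0=X_0$, $\Lambda_j=X_j\setminus X_{j-1}$, $\Lambda=\bigcup_j\Lambda_j$, and $h_\lambda=h_j$ for $\lambda\in\Lambda_j$. Then $L^2(M)$ has a real orthonormal basis $(\psi_\lambda)_{\lambda\in\Lambda}$ in $\mathscr D(M)$ such that, for all $0<\tau<1$, $\sigma\in\mathbb R$ and $m,N\in\mathbb N$,*

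$$\operatorname{supp}\psi_\lambda\subset B(\lambda,C_\tau h_\lambda^\tau),\tag{W1}$$
$$\|\psi_\lambda\|_{H^\sigma}\le C_\sigma h_\lambda^{-\sigma},\tag{W2}$$
$$|\nabla^m\psi_\lambda(x)|\le C_{m,N}\,h_\lambda^{-d/2-m}\big(1+\rho(x,\lambda)/h_\lambda\big)^{-N}.\tag{W3}$$

*One cannot take $\tau=1$ in (W1).*

For negative $\sigma$, (W2) expresses cancellation of every order. The proof also gives a band-limited orthonormal basis satisfying (W2) and (W3). On the sphere this is an orthonormal basis of polynomials with the localization of needlets.

A *weight* is a positive Borel function $v$ with $v(x)\le Cv(y)$ whenever $\rho(x,y)\le1$. Let $C^m_v$ be the Banach space of all $f\in C^m(M)$ for which $v|\nabla^if|$ is bounded for $i\le m$. For a weight $w\ge1$ put

$$\mathscr S=\varprojlim_{m,l}C^m_{w^l},\qquad \mathscr O_C=\varinjlim_l\varprojlim_mC^m_{w^{-l}},\qquad \mathscr O_M=\varprojlim_m\varinjlim_lC^m_{w^{-l}}.$$

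If $M$ is connected and noncompact, we fix $o\in M$ and use

$$w(x)=1+|B(o,1+\rho(o,x))|.\tag{1}$$

As usual, $\mathscr D=C_c^\infty$, $\mathscr E=C^\infty$ and $\mathscr D^F=\varprojlim_mC_c^m$. The spaces $\mathscr D_{L^p}$ and $\dot{\mathscr B}$ consist of the smooth functions whose covariant derivatives of all orders lie in $L^p$, respectively vanish at infinity.

Duals carry the strong topology. The space $\mathscr D'_{L^p}$ is the dual of $\mathscr D_{L^{p'}}$ if $p>1$, and of $\dot{\mathscr B}$ if $p=1$. The symbol $\dot{\mathscr B}'$ denotes the closure of $\mathscr E'$ in $\mathscr D'_{L^\infty}$. On $\mathbb R^d$ all these are Schwartz's spaces.

For $f\in\mathscr D'(M)$ put $\Phi f=(\langle f,\psi_\lambda\rangle)_{\lambda\in\Lambda}$.

**Theorem B.** *Let $M$ be connected, noncompact and of bounded geometry. There is an enumeration of $\Lambda$ by $\mathbb N\times\mathbb N$ for which $\Phi$ restricts to an isomorphism from each function or distribution space in (VV) onto the sequence space below it. The system $(\psi_\lambda)$ is an unconditional Schauder basis of all these spaces except $\mathscr D_{L^\infty}$ and $\mathscr D'_{L^\infty}$.*

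Thus for any two such manifolds, even of different dimensions, one unitary operator identifies their entire tables.

The same map handles finite smoothness. Let $F^\sigma_{pq}(M,v)$ and $B^\sigma_{pq}(M,v)$ be Triebel's spaces with weight $v$; the definitions are recalled in Section 6. Define

$$\|c\|_{f^\sigma_{pq}(v)}=\Big\|v\Big(\sum_\lambda\big(h_\lambda^{-\sigma-d/2}|c_\lambda|1_{B(\lambda,h_\lambda/2)}\big)^q\Big)^{1/q}\Big\|_{L^p},$$

$$\|c\|_{b^\sigma_{pq}(v)}=\Big\|\Big(h_j^{-\sigma-d/2+d/p}\,\|(v(\lambda)c_\lambda)_{\lambda\in\Lambda_j}\|_{\ell^p}\Big)_j\Big\|_{\ell^q}.$$

**Theorem C.** *Let $M$ have bounded geometry. For every weight $v$, every $\sigma\in\mathbb R$ and all $0<p,q\le\infty$, the map $\Phi$ restricts to isomorphisms*

$$B^\sigma_{pq}(M,v)\to b^\sigma_{pq}(v),\qquad F^\sigma_{pq}(M,v)\to f^\sigma_{pq}(v),$$

*where in the second case $p<\infty$ or $p=q=\infty$. If $p,q<\infty$, then $(\psi_\lambda)$ is an unconditional basis of these spaces. This includes $L^p(M)$ and all $W^{m,p}(M)$ for $1<p<\infty$.*

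For the local spaces no geometric hypothesis is needed.

**Corollary D.** *Let $(M,\mu)$ be a connected noncompact smooth manifold with a smooth positive density, or any nonempty open set $\Omega\subset\mathbb R^d$ with Lebesgue measure. Then $L^2(\mu)$ has an orthonormal basis in $\mathscr D$ whose coefficient map realizes the entries $\mathscr D,\mathscr D^F,\mathscr E,\mathscr E',\mathscr D'$ of (VV).*

*For $\Omega$, put $\delta(x)=\min\{1,\operatorname{dist}(x,\mathbb R^d\setminus\Omega)\}$. The same system is also an unconditional basis of:*

* *the space $\mathscr S(\Omega)$ of Schwartz functions vanishing with all derivatives off $\Omega$, and its dual;*
* *the weighted Sobolev spaces with norm $\sum_{|\alpha|\le m}\|\delta^{|\alpha|-a}\partial^\alpha f\|_{L^p(\Omega)}$, for $m\in\mathbb N$, $a\in\mathbb R$ and $1<p<\infty$, and in particular $L^p(\Omega)$.*

Unlike a Wilson basis, our basis has no closed formula. We make no claim about the modulation-type and ultradifferentiable spaces of [DN].

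**Method.** We perturb the Haar projections slightly, in operator norm, so that they become band-limited. For a large dilation factor the new projections are automatically nested, and their closeness to the Haar projections supplies localized orthonormal bases. We then replace the filters of this multiresolution analysis by exactly unitary filters of finite propagation. A nonstationary cascade, in the spirit of [BN, CD], produces compact supports.

### 1.3 Standard facts

Put $D=\sqrt\Delta$ and $\Pi_t=1_{[0,t]}(D)$. An operator $T$ on $L^2$ has *propagation* $\le r$ if $\langle Tf,g\rangle=0$ whenever the supports of $f$ and $g$ are at distance $>r$. Propagation is subadditive under composition. An operator is *real* if it commutes with complex conjugation.

We use the following facts; see [Sh, Appendix 1], [T1, Chapter 7] and [CGT].

* There is $r_0\in(0,1]$ such that the normal charts $\kappa_x:B_{\mathbb R^d}(0,r_0)\to B(x,r_0)$ are 2-bi-Lipschitz. In these charts all derivatives of the metric are bounded uniformly in $x$. Hence, for $r\le r_0$, we have $|B(x,r)|\asymp r^d$, and the Poincaré inequality holds on $B(x,r)$ with constant $Cr$.
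* Balls of any fixed radius have uniformly bounded volume.
* $\|f\|_{H^m}\asymp\sum_{i\le m}\|\nabla^if\|_2$ for $m\in\mathbb N$.
* The operator $\cos(tD)$ has propagation $\le|t|$.

We put $r_1=r_0/10$.

## 2. Haar projections

The next lemma is a local version of the constructions in [Ch, HK]. Let $\delta_i=8^{-i}$ for $i\ge i_0$, where $\delta_{i_0}\le r_1$. Choose increasing maximal $\delta_i$-separated sets $Z_i\subset M$.

**Lemma 1.** *There are successively finer Borel partitions $\{Q_i(x):x\in Z_i\}$ of $M$ into "cubes" satisfying*

$$B(x,\delta_i/3)\subset Q_i(x)\subset B(x,2\delta_i).$$

*There is a function $\beta$ with $\beta(t)\to0$ as $t\to0$ such that every cube $Q=Q_i(x)$ satisfies*

$$|\{y\in Q:\rho(y,M\setminus Q)\le t\delta_i\}|\le\beta(t)|Q|.$$

*Proof.* Assign to each $y\in Z_{i+1}$ a nearest point of $Z_i$ as its parent. Let $\Theta_i(x)$ be the closure of the set of descendants of $x\in Z_i$. It lies in $\overline B(x,\frac87\delta_i)$, and it is the finite union of the sets $\Theta_{i+1}(y)$ over the children $y$ of $x$. For fixed $i$ these closed sets are locally finite and have dense union, so they cover $M$.

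A child of a point $x'\neq x$ of $Z_i$ is at distance at least $\delta_i/2$ from $x$. Since $\frac12-\frac17>\frac13$, the set $\Theta_i(x')$ misses $B(x,\delta_i/3)$. Partition $M$ into Borel sets $Q_{i_0}(x)\subset\Theta_{i_0}(x)$. Inductively, partition each $Q_i(x)$ into Borel sets $Q_{i+1}(y)\subset\Theta_{i+1}(y)$, where $y$ runs over the children of $x$. This proves the first assertion.

Fix $Q=Q_i(x)$. Let $S_n$ be the union of the cubes of generation $i+2n$ in $Q$ whose distance to $M\setminus Q$ is at most $\delta_{i+2n}$. Then $S_{n+1}\subset S_n$. Suppose $Q_m(y)\subset S_n$ with $m=i+2n$. Its subcube $Q_{m+2}(y)$ has distance at least $(\frac13-\frac1{32})\delta_m>\delta_{m+2}$ from $M\setminus Q$, and it carries a fixed fraction $c>0$ of the volume of $Q_m(y)$. Hence $|S_n|\le(1-c)^n|Q|$. Finally, $S_n$ contains every point of $Q$ within $64^{-n}\delta_i$ of $M\setminus Q$. ∎

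**Lemma 2.** *For every $\varepsilon>0$ there is $K\ge2$ such that, for all $i$, the orthogonal projection $E$ onto the functions constant on the cubes of generation $i$ satisfies*

$$\|(1-E)\Pi_{2/(K\delta_i)}\|\le\varepsilon,\qquad\|(1-\Pi_{K/\delta_i})E\|\le\varepsilon.$$

*Proof.* The balls $B(x,2\delta_i)$, $x\in Z_i$, have bounded overlap. The Poincaré inequality therefore gives $\|(1-E)f\|_2\le C\delta_i\|Df\|_2$. So the first norm is at most $2C/K$.

For a finite sum $f=\sum c_Q1_Q$ put

$$\tilde f=\sum c_Q\min\{1,\rho(\cdot,M\setminus Q)/(t\delta_i)\}.$$

Then $\|f-\tilde f\|_2\le\beta(t)^{1/2}\|f\|_2$ and $\|D\tilde f\|_2=\|\nabla\tilde f\|_2\le(t\delta_i)^{-1}\|f\|_2$. So the second norm is at most $\beta(t)^{1/2}+(Kt)^{-1}$. Choose $t$ small and then $K$ large. ∎

Fix $\varepsilon=10^{-4}$, the corresponding $K$, and a power $A$ of $8$ with $A\ge2K^2$. We keep only the generations of size $h_j=\delta_{i_0}A^{-j}$ and call them *levels*. Let $X_j$ be the net and $E_j$ the projection of level $j$, and put $\mathcal H_j=\operatorname{ran}E_j$.

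## 3. A band-limited multiresolution analysis

Call a bounded sequence $(T_j)$ of operators on $L^2$ *local* if, for every $N$, there is $C_N$ with the following property: for all $j$ and all $R\ge1$, the operator $T_j$ is within $C_NR^{-N}$ in norm of an operator of propagation $\le Rh_j$.

Local sequences form a $*$-algebra, which is stable under shifting the index by one. The sequence $(E_j)$ is local, because $E_j$ has propagation $\le4h_j$. If $\phi\in C_c^\infty(\mathbb R)$ is even, then $(\phi(h_jD))$ is local. As in [CGT], this follows by truncating

$$\phi(hD)=\frac1{2\pi}\int\hat\phi(t)\cos(thD)\,dt$$

to $|t|\le R$.

**Lemma 3.** *If $(T_j)$ is local, $\sup_j\|T_j\|<1$, and $f(z)=\sum c_nz^n$ is holomorphic in the unit disc, then $(f(T_j))$ is local.*

*Proof.* Choose $q$ with $\sup_j\|T_j\|<q<1$. For large $R$, an approximant $T'$ of $T_j$ with propagation $\le Rh_j$ has norm at most $q$. The operator $\sum_{n\le R}c_nT'^n$ has propagation $\le R^2h_j$. Its distance from $f(T_j)$ is at most

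$$C_NR^{-N}\sum_n n|c_n|q^{n-1}+\sum_{n>R}|c_n|q^n=O(R^{-N}).$$

Since $N$ is arbitrary, this proves the claim for large $R$. For bounded $R$ use the approximant $0$. ∎

**Proposition 4.** *There is a local sequence $(P_j)$ of real orthogonal projections with*

$$\|P_j-E_j\|\le12\varepsilon,\qquad\Pi_{1/(Kh_j)}\le P_j\le\Pi_{2K/h_j}.\tag{2}$$

*In particular, $P_j\le P_{j+1}$ and $P_j\to1$ strongly.*

*Proof.* Take an even smooth $\phi$ with $0\le\phi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Suppress the index $j$ and put

$$a=\phi(KhD),\qquad b=\phi(hD/K),\qquad S=2a-a^2+(b-a)E(b-a).$$

These operators are real and self-adjoint, and they form local sequences.

By Lemma 2, $\|(1-E)a\|\le\varepsilon$ and $\|(1-b)E\|\le\varepsilon$. So the contractions $(b-a)E$ and $E-a$ differ by at most $2\varepsilon$. Multiplying each by its adjoint gives

$$\|(b-a)E(b-a)-(E-a)^2\|\le4\varepsilon.$$

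Also,

$$2a-a^2+(E-a)^2-E=(1-E)a+a(1-E),$$

which has norm at most $2\varepsilon$. Hence $\|S-E\|\le6\varepsilon$, and the spectrum of $S$ lies within $6\varepsilon$ of $\{0,1\}$.

Let $P=1_{(1/2,\infty)}(S)$. Then $\|P-S\|\le 6\varepsilon$, so $\|P-E\|\le12\varepsilon$. With $T=2S-1$ we have $2P-1=T(1-(1-T^2))^{-1/2}$ and $\|1-T^2\|\le25\varepsilon$. So $(P_j)$ is local by Lemma 3.

On the range of $\Pi_{1/(Kh)}$ we have $a=b=1$, and so $S=1$. On the kernel of $\Pi_{2K/h}$ we have $a=b=0$, and so $S=0$. This proves (2). The projections are nested because $2K/h_j\le1/(Kh_{j+1})$. ∎

We now use the classical Sz.-Nagy–Kato intertwiner [Ka, §I.4.6]. For orthogonal projections $p,e$ with $\|p-e\|<1$, put

$$z=pe+(1-p)(1-e),\qquad u(p,e)=z\,\big(1-(p-e)^2\big)^{-1/2}.$$

The operator $z^*z=zz^*=1-(p-e)^2$ commutes with $p$ and $e$. Also $ze=pz$ and $z-1=(2p-1)(e-p)$. Hence $u(p,e)$ is unitary, maps $\operatorname{ran}e$ onto $\operatorname{ran}p$, and satisfies $\|u(p,e)-1\|\le2\|p-e\|$.

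Define $V_j=u(P_j,E_j)$ and, for $j\ge1$,

$$U_j=u(P_j-P_{j-1},\,E_j-E_{j-1}),$$

$$F_j=V_j^*\big(V_{j-1}E_{j-1}+U_j(E_j-E_{j-1})\big)+(1-E_j).$$

By Lemma 3 these are local sequences of real operators. The operator in large parentheses maps $\mathcal H_j$ isometrically onto $\operatorname{ran}P_j$ and vanishes on $\mathcal H_j^\perp$. So the *filter* $F_j$ is unitary and equals the identity on $\mathcal H_j^\perp$. Moreover $\|F_j-1\|\le96\varepsilon$, and

$$V_jF_j=V_{j-1}\ \text{ on }\mathcal H_{j-1},\qquad V_jF_j=U_j\ \text{ on }\mathcal H_j\ominus\mathcal H_{j-1}.\tag{3}$$

## 4. Proof of Theorem A

### 4.1 Unitary filters of finite propagation

Truncating $F_j$ would destroy unitarity. We use the product formulas of Suzuki [Su] and Yoshida [Yo] instead.

**Proposition 5.** *There are real unitaries $G_j$, $j\geq1$, equal to the identity on $\mathcal H_j^\perp$ and of propagation $\le\pi_j$, such that*

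$$\gamma_j:=\|G_j-F_j\|=O(h_j^N)\ \text{ for all }N,\qquad\pi_j=O(h_j^\tau)\ \text{ for all }\tau<1.$$

*Proof.* The operators $Y_j=\log F_j$ are real and skew-adjoint. They satisfy $Y_j=E_jY_jE_j$ and $\|Y_j\|<1/2$, and they form a local sequence by Lemma 3.

Fix $\nu\in(0,1)$ and an integer $k\ge1$. Let $j$ be large, and put $h=h_j$ and $R=h^{-\nu}$.

*Splitting the generator.* Take an approximant of $Y_j$ of propagation $\le Rh$. Average it with its complex conjugate, take the skew-adjoint part, and compress by $E_j$. This gives a real skew-adjoint operator $Y=E_jYE_j$ of propagation $\le(R+8)h$, with $\|Y-Y_j\|\le C_kR^{-k}$ and $\|Y\|\le1$.

In the basis $|Q|^{-1/2}1_Q$ of $\mathcal H_j$, the matrix of $Y$ is real and antisymmetric. Join two cubes by an edge if the corresponding entry is nonzero. Their centres are then within $(R+12)h$ of each other. Since $Rh\to0$, this graph has degree at most $CR^d$.

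Colour the edges greedily with $L\le CR^d$ colours, so that edges of the same colour are disjoint. Then $Y=\sum_{l=1}^LY^{(l)}$, where each $Y^{(l)}$ is a direct sum of real antisymmetric $2\times2$ blocks and zero. We have $\|Y^{(l)}\|\le1$. For every real $t$, the unitary $e^{tY^{(l)}}$ has propagation $\le(R+16)h$.

*The product formula.* Define

$$T_1(t)=e^{tY^{(1)}/2}\cdots e^{tY^{(L)}/2}\,e^{tY^{(L)}/2}\cdots e^{tY^{(1)}/2},$$

$$T_{i+1}(t)=T_i(\alpha_it)\,T_i(\beta_it)\,T_i(\alpha_it),$$

where $\alpha_i=(2-2^{1/(2i+1)})^{-1}$ and $\beta_i=1-2\alpha_i$. Thus $2\alpha_i^{2i+1}+\beta_i^{2i+1}=0$. Since $T_i(t)T_i(-t)=1$, the function $\log T_i(t)$ is odd near $0$.

We claim that $T_i(t)=e^{tY}+O(t^{2i+1})$. For $i=1$ this follows from $T_1'(0)=Y$ and oddness. If it holds for $i$, the errors of order $t^{2i+1}$ cancel in $T_{i+1}$. Hence $\log T_{i+1}(t)=tY+O(t^{2i+2})$, and oddness improves the error to $O(t^{2i+3})$. This proves the claim.

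Now $T_k(t)$ is a product of $2\cdot3^{k-1}L$ unitaries $e^{ctY^{(l)}}$ with $|c|\le C_k$. Its derivative of order $2k+1$ therefore has norm at most $C_kL^{2k+1}$. Taylor's formula gives

$$\|T_k(t)-e^{tY}\|\le C_k(L|t|)^{2k+1}.$$

Put $n=\lceil R^{2d}\rceil$ and $G=T_k(1/n)^n$. By telescoping, and since $\|e^Y-e^{Y_j}\|\le\|Y-Y_j\|$,

$$\|G-F_j\|\le C_kL^{2k+1}n^{-2k}+C_kR^{-k}\le C_k'R^{-k}.$$

The propagation of $G$ is at most $C_knLRh\le C_k'R^{3d+1}h$.

*Choice of parameters.* Given an integer $N\ge1$, choose $\nu<1/((3d+1)N)$ and $k>N/\nu$. For all $j$ beyond some $j_N$, we obtain error $\le h_j^N$ and propagation $\le h_j^{1-1/N}$. Take the $j_N$ strictly increasing, and use this choice for $j_N\le j<j_{N+1}$. For $j<j_1$ put $G_j=1$. ∎

Discard finitely many initial levels and renumber, so that

$$4h_0+\sum_{j\ge1}\pi_j<r_1.\tag{4}$$

For the new level $0$, set $U_0=V_0$, $F_0=G_0=1$ and $\gamma_0=\pi_0=0$.

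### 4.2 The cascade

We first choose a Haar system, indexed by points as in [AH]. For $\lambda\in X_0$, let $\eta_\lambda$ be the normalized indicator of its level-0 cube.

Let $Q$ be a cube of level $j-1$. The functions in $\mathcal H_j$ that vanish off $Q$ and have mean zero form a space of dimension $\#(X_j\cap Q)-1=\#(\Lambda_j\cap Q)$. Choose a real orthonormal basis $(\eta_\lambda)_{\lambda\in\Lambda_j\cap Q}$ of this space. Then $(\eta_\lambda)_{\lambda\in X_n}$ is an orthonormal basis of $\mathcal H_n$, and $\eta_\lambda$ is supported within distance $4\min\{h_0,Ah_\lambda\}$ of $\lambda$.

For $\lambda\in\Lambda_j$ put $\theta_\lambda=U_j\eta_\lambda$. These functions form an orthonormal basis of

$$L^2=\operatorname{ran}P_0\oplus\bigoplus_{j\ge1}\operatorname{ran}(P_j-P_{j-1}).$$

By (2), the $D$-spectrum of $\theta_\lambda$ lies in $[1/(KAh_j),2K/h_j]$ if $j\ge1$, and in $[0,2K/h_0]$ if $j=0$. So $\theta_\lambda$ satisfies (W2). Since $(U_j)$ is local,

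$$\|\theta_\lambda\|_{L^2(M\setminus B(\lambda,Rh_\lambda))}\le C_NR^{-N}\qquad(R\ge1).\tag{5}$$

For $\lambda\in\Lambda_j$ and $n\ge j$ define

$$u_{n,\lambda}=G_nG_{n-1}\cdots G_j\eta_\lambda,\qquad v_{n,\lambda}=V_nu_{n,\lambda}.$$

By induction on $n$, the family $(u_{n,\lambda})_{\lambda\in X_n}$ is an orthonormal basis of $\mathcal H_n$. Hence $(v_{n,\lambda})_{\lambda\in X_n}$ is an orthonormal basis of $\operatorname{ran}P_n$. By (3),

$$v_{j,\lambda}-\theta_\lambda=V_j(G_j-F_j)\eta_\lambda,\qquad v_{n,\lambda}-v_{n-1,\lambda}=V_n(G_n-F_n)u_{n-1,\lambda}\quad(n>j).\tag{6}$$

**Convergence and (W2).** The increment at step $n$ lies in $\operatorname{ran}P_n$ and has $L^2$ norm at most $\gamma_n$. By (2), its $H^m$ norm is at most $C_mh_n^{-m}\gamma_n$. So $v_{n,\lambda}$ converges in every $H^m$ to a real smooth function $\psi_\lambda$, and

$$\|\psi_\lambda-\theta_\lambda\|_{H^m}\le C_{m,N}h_\lambda^N\qquad\text{for all }m,N\in\mathbb N.\tag{7}$$

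Together with (W2) for $\theta_\lambda$, this gives (W2) for $\psi_\lambda$, for every real $\sigma$.

**Orthonormality and completeness.** Orthonormality passes to the limit. Let $f\in L^2$ and write $P_nf=\sum_{\lambda\in X_n}c_\lambda v_{n,\lambda}$. Applying (6) to this linear combination gives

$$\Big\|P_nf-\sum_{\lambda\in X_n}c_\lambda\psi_\lambda\Big\|_2\le\|f\|_2\sum_{m>n}\gamma_m.$$

The right side tends to $0$ and $P_nf\to f$. So the system is complete.

**Supports.** All the $u_{n,\lambda}$ are supported in the closed ball about $\lambda$ of radius

$$4\min\{h_0,Ah_j\}+\sum_{m\ge j}\pi_m.$$

Locality with $R=h_n^{-1/2}$ shows that $V_n$ is within $o(1)$ of an operator of propagation $\le h_n^{1/2}$. Hence the limit $\psi_\lambda$ is supported in the same closed ball. This proves (W1). By (4), it also gives

$$\operatorname{supp}\psi_\lambda\subset B(\lambda,r_1).\tag{8}$$

**Pointwise bounds.** Estimate (5) holds for $\psi_\lambda$ too: use (7) if $R\le1/h_\lambda$, and (8) otherwise. Fix $x\in M$, write $h=h_\lambda$, and consider $g(y)=h^{d/2}\psi_\lambda(\kappa_x(hy))$ on the unit ball of $\mathbb R^d$. Then

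$$\|g\|_{H^m}\le C_m,\qquad\|g\|_{L^2}\le C_N(1+\rho(x,\lambda)/h)^{-N}.$$

The Sobolev and interpolation inequalities on the unit ball give

$$\|g\|_{C^m}\le C\|g\|_{L^2}^{1/2}\|g\|_{H^{2(m+d)}}^{1/2}.$$

This proves (W3). The same argument applies to $\theta_\lambda$.

**The endpoint $\tau=1$.** Suppose unit vectors $\psi_\lambda$ satisfy (W2) and are supported in $B(\lambda,Ch_\lambda)$. For small $h_\lambda$, the functions $g_\lambda(y)=h_\lambda^{d/2}\psi_\lambda(\kappa_\lambda(h_\lambda y))$ form a bounded set in $\mathscr D(\mathbb R^d)$, and $\|g_\lambda\|_2\asymp1$. Along a sequence with $h_\lambda\to0$ they converge to some nonzero $g\in\mathscr D(\mathbb R^d)$.

Let $J_\lambda$ be the volume density in the chart $\kappa_\lambda$, and let $\zeta$ be a fixed cutoff equal to $1$ near $0$. Pair $\psi_\lambda$ with the function given in this chart by $\zeta(y)y^\alpha/J_\lambda(y)$. By (W2),

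$$h_\lambda^{d/2+|\alpha|}\Big|\int g_\lambda(y)\,y^\alpha\,dy\Big|\le C_{\alpha,N}h_\lambda^N\qquad\text{for all }N.$$

So all moments of $g$ vanish. Since $\hat g$ is entire, $g=0$, a contradiction. Theorem A is proved. ∎

## 5. Proof of Theorem B

### 5.1 Two estimates

In this subsection $M$ is any manifold of bounded geometry. Put $\Gamma=X_0$. For $k\in\Gamma$, list the points of $\Lambda$ in the level-0 cube of $k$ as $(k,n)$, $n=0,1,2,\dots$, in order of nondecreasing level. This cube contains $\asymp h_j^{-d}$ points of $X_j$. Therefore

$$h_{(k,n)}\asymp(1+n)^{-1/d},$$

uniformly in $k$. By (4) and (8), $\operatorname{supp}\psi_{k,n}\subset B(k,2r_1)$. Put

$$|f|_{m,k}=\|f\|_{C^m(B(k,3r_1))},\qquad|c|_{m,k}=\sup_n(1+n)^m|c_{k,n}|,\qquad\Psi c=\sum_{k,n}c_{k,n}\psi_{k,n}.$$

Then, uniformly in $k$,

$$|\Phi f|_{m,k}\le C_m|f|_{dm,k},\qquad|\Psi c|_{m,k}\le C_m\sum_{l\in\Gamma,\ \rho(k,l)\le5r_1}|c|_{m+3,l}.\tag{9}$$

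For the first estimate, multiply $f$ by a cutoff equal to $1$ on $B(k,2r_1)$ and supported in $B(k,3r_1)$, and use (W2) with $\sigma=-dm$. The second follows from $\|\psi_{l,n}\|_{C^m}\le C_m(1+n)^{m+1}$, a consequence of (W3). The number of indices $l$ in (9) is uniformly bounded.

Orthonormality gives $\Phi\Psi=\mathrm{id}$ on $s^\Gamma$. Completeness gives $\Psi\Phi=\mathrm{id}$ on $\mathscr D$. This identity extends to $\mathscr E$ because the supports of the $\psi_\lambda$ have uniformly bounded diameter. By (9), $\Phi$ therefore gives isomorphisms

$$\mathscr E\to s^\Gamma,\qquad\mathscr D\to s^{(\Gamma)}.\tag{10}$$

More generally, let $\mathfrak a$ be $\mathbb C^{(\Gamma)}$, $c_0(\Gamma)$, or the space $\ell^p_v(\Gamma)$ with norm $\|(v(k)a_k)\|_{\ell^p}$, where $v$ is a weight and $1\le p\le\infty$. Define

$$\mathfrak a(C^m)=\{f\in C^m:(|f|_{m,k})_k\in\mathfrak a\},\qquad\mathfrak a(s_m)=\{c:(|c|_{m,k})_k\in\mathfrak a\}.$$

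These carry their natural norms, or the inductive limit topology when $\mathfrak a=\mathbb C^{(\Gamma)}$. Summation over neighbouring indices is continuous on $\mathfrak a$. So (9) gives continuous maps

$$\Phi:\mathfrak a(C^{dm})\to\mathfrak a(s_m),\qquad\Psi:\mathfrak a(s_{m+3})\to\mathfrak a(C^m).\tag{11}$$

Suppose $\Phi:X\to Y$ is an isomorphism from a test function space onto a sequence space in which the finitely supported sequences are dense. Then ${}^t\Psi:X'\to Y'$ is an isomorphism of the strong duals. The $(k,n)$ coordinate of ${}^t\Psi f$ is $\langle f,\psi_{k,n}\rangle$, so ${}^t\Psi$ is again $\Phi$. In particular, $\Phi$ gives isomorphisms

$$\mathscr D'\to(s')^\Gamma,\qquad\mathscr E'\to(s')^{(\Gamma)}.\tag{12}$$

Since $\Phi\psi_\lambda$ is the unit vector at $\lambda$, the inverse is still given by the series $\Psi$, which converges unconditionally.

### 5.2 The volume weight

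Now let $M$ be connected and noncompact, so that $\Gamma$ is infinite. Enumerate $\Gamma=\{k_0,k_1,\dots\}$ in order of nondecreasing distance from $o$. We claim that (1) defines a weight and that

$$w(k_i)\asymp1+i.\tag{13}$$

Put $V(r)=|B(o,r)|$ and $n(r)=\#(\Gamma\cap B(o,r))$. Every point of $B(o,r+3)$ lies within distance $5$ of $o$ or of $\Gamma\cap B(o,r)$. To see this, move it a distance $4$ towards $o$ along a minimizing geodesic and take a nearest point of $\Gamma$. Hence $V(r+3)\le C(1+n(r))$.

The balls $B(k,h_0/2)$, $k\in\Gamma$, are disjoint, so $n(r+\frac12)\le CV(r+1)$. It follows that

$$1+n(r)\asymp1+n(r+\tfrac12)\asymp1+V(r+1)\asymp1+V(r+3)\qquad(r\geq0).$$

The last comparison shows that $w$ is a weight. For $r=\rho(o,k_i)$ we have $n(r)\le i<n(r+\frac12)$, which gives (13). From now on we identify $\Gamma$ with $\mathbb N$.

### 5.3 The table

We use the descriptions of the tensor products as double sequence spaces in [BDN, §2]. Write $\mathfrak a_l$ for $\ell^\infty$ with weight $(1+i)^l$. In our notation these descriptions are

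$$\mathbb C^{(\mathbb N)}\hat\otimes_\iota s=s^{(\mathbb N)},\qquad\mathbb C^{\mathbb N}\hat\otimes s=s^{\mathbb N},\qquad\mathfrak a\hat\otimes s=\varprojlim_m\mathfrak a(s_m)\quad(\mathfrak a=\mathbb C^{(\mathbb N)},\ \ell^p,\ c_0),$$

$$s\hat\otimes s=\varprojlim_{m,l}\mathfrak a_l(s_m),\qquad s'\hat\otimes_\iota s=\varinjlim_l\varprojlim_m\mathfrak a_{-l}(s_m),\qquad s'\hat\otimes s=\varprojlim_m\varinjlim_l\mathfrak a_{-l}(s_m).$$

That paper uses weighted $c_0$ steps and, for $\ell^p$, takes the two norms in the opposite order. Each change costs only a fixed shift of $m$ or $l$, so the limits are the same.

On the function side, $C_c^m=\mathbb C^{(\mathbb N)}(C^m)$, and $C^m_{w^l}=\mathfrak a_l(C^m)$ by (13). Also $\dot{\mathscr B}=\varprojlim_mc_0(C^m)$. Finally, $\mathscr D_{L^p}=\varprojlim_m\ell^p(C^m)$, by the uniform Sobolev inequality on the boundedly overlapping balls $B(k,3r_1)$. Passing to limits in (11), and using (10), proves the upper half of (VV).

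By [BDN, §2], under the coordinate pairing the strong duals of

$$\mathbb C^{\mathbb N}\hat\otimes s,\quad s'\hat\otimes s,\quad s'\hat\otimes_\iota s,\quad c_0\hat\otimes s,\quad\ell^{p'}\hat\otimes s\ \ (p>1),\quad s\hat\otimes s,\quad\mathbb C^{(\mathbb N)}\hat\otimes_\iota s$$

are, respectively,

$$\mathbb C^{(\mathbb N)}\hat\otimes s',\quad s\hat\otimes_\iota s',\quad s\hat\otimes s',\quad\ell^1\hat\otimes s',\quad\ell^p\hat\otimes s',\quad s'\hat\otimes s',\quad\mathbb C^{\mathbb N}\hat\otimes s'.$$

Transposition, as in §5.1, gives the lower half of (VV) except for $\dot{\mathscr B}'$. That entry follows by taking closures, because $c_0\hat\otimes s'$ is the closure of $\mathbb C^{(\mathbb N)}\hat\otimes s'$ in $\ell^\infty\hat\otimes s'$.

The unit vectors are an unconditional Schauder basis of every sequence space in (VV) except the two involving $\ell^\infty$ (see [BDN, proof of Corollary 5.2]). This gives the assertion about bases. ∎

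## 6. Proof of Theorem C

Let $(\chi_k)_{k\in\Gamma}$ be a smooth partition of unity with $\operatorname{supp}\chi_k\subset B(k,r_1)$ and uniformly bounded derivatives of each order. Put $f_k=(\chi_kf)\circ\kappa_k$. Following [T1, §§7.2–7.3], where $v=1$, define

$$\|f\|_{F^\sigma_{pq}(M,v)}=\big\|\big(v(k)\|f_k\|_{F^\sigma_{pq}(\mathbb R^d)}\big)_k\big\|_{\ell^p},$$

$$B^\sigma_{pq}(M,v)=\big(F^{\sigma-1}_{pp}(M,v),F^{\sigma+1}_{pp}(M,v)\big)_{1/2,q}.$$

For $1<p<\infty$ and $m\in\mathbb N$ we have $F^m_{p2}(\mathbb R^d)=W^{m,p}(\mathbb R^d)$. So $F^m_{p2}(M,v)$ has the equivalent norm $\sum_{i\le m}\|v\nabla^if\|_p$.

We compare our basis with Meyer's basis in each chart, using the almost diagonal method of Frazier and Jawerth [FJ].

Call a family $(y_\alpha,h_\alpha,S_\alpha)$ in $\mathbb R^d$ a *system* if:

* each $h_\alpha\le1$ is a power of $2$;
* $S_\alpha\subset B(y_\alpha,Ch_\alpha)$ and $|S_\alpha|\ge h_\alpha^d/C$;
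* the sets $S_\alpha$ with the same $h_\alpha$ have overlap at most $C$.

A system defines the quasi-norm

$$\|c\|=\Big\|\Big(\sum_\alpha\big(h_\alpha^{-\sigma-d/2}|c_\alpha|1_{S_\alpha}\big)^q\Big)^{1/q}\Big\|_{L^p(\mathbb R^d)},$$

where $p<\infty$ or $p=q=\infty$.

**Lemma 6.** *A matrix between two systems is bounded for these quasi-norms if, for all $N$,*

$$|a_{\beta\alpha}|\le C_N\min\Big\{\frac{h_\alpha}{h_\beta},\frac{h_\beta}{h_\alpha}\Big\}^N\Big(1+\frac{|y_\alpha-y_\beta|}{\max\{h_\alpha,h_\beta\}}\Big)^{-N}.\tag{14}$$

*The bound depends only on $\sigma,p,q,d$ and the constants $C,C_N$.*

*Proof.* Put $\tilde c_\alpha=h_\alpha^{-\sigma-d/2}|c_\alpha|$ and $g_i=\sum_{h_\alpha=2^{-i}}\tilde c_\alpha1_{S_\alpha}$. Then $\|c\|\asymp\|(g_i)\|_{L^p(\ell^q)}$. Define $g'_j$ in the same way from the image of $c$.

Fix $0<t<\min\{1,p,q\}$, and put $\mathcal M_tg=(\mathcal M|g|^t)^{1/t}$, where $\mathcal M$ is the Hardy–Littlewood maximal operator. Since $\ell^t\subset\ell^1$, for $r\ge2^{-i}$ we have

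$$\sum_{h_\alpha=2^{-i},\ |y_\alpha-x|\le r}\tilde c_\alpha\le C\Big(2^{id}\int_{B(x,Cr)}g_i^t\Big)^{1/t}\le C(2^ir)^{d/t}\mathcal M_tg_i(x).$$

Apply this with $r=2^m\max\{2^{-i},2^{-j}\}$ for $m\ge0$, and sum using (14) with $N$ large. The result is

$$g'_j\le C\sum_i2^{-|i-j|}\mathcal M_tg_i.$$

Convolution with $(2^{-|i|})$ is bounded on $\ell^q$. The Fefferman–Stein inequality in $L^{p/t}(\ell^{q/t})$ finishes the proof. When $q=\infty$, the scalar maximal inequality suffices. ∎

Let $(\omega_I)$ be the real inhomogeneous Meyer basis of $L^2(\mathbb R^d)$. Its dyadic cubes $S_I$, with corners $y_I$ and side lengths $h_I\le1$, form a system. We use three known facts [T2, §3.1]:

* the $\omega_I$ satisfy the Euclidean versions of (W2) and (W3);
* expansions of Schwartz functions converge in $\mathscr S(\mathbb R^d)$;
* a tempered distribution lies in $F^\sigma_{pq}(\mathbb R^d)$ if and only if its coefficient sequence has finite quasi-norm, and the two quasi-norms are equivalent.

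Fix $k\in\Gamma$ and put $\Lambda(k)=\Lambda\cap B(k,2r_1)$. By (8), $\chi_k\psi_\lambda=0$ for $\lambda\notin\Lambda(k)$. For $\lambda\in\Lambda(k)$, the function $\psi_\lambda$ is supported in $B(k,3r_1)$. The data

$$y_\lambda=\kappa_k^{-1}(\lambda),\qquad h_\lambda,\qquad S_\lambda=\kappa_k^{-1}B(\lambda,h_\lambda/2)\qquad(\lambda\in\Lambda(k))$$

form a system, with constants independent of $k$. Denote its quasi-norm by $\|\cdot\|_k$.

Let $g_\lambda=\zeta\cdot(\psi_\lambda\circ\kappa_k)$, where $\zeta$ is either the volume density $J_k$ or $\chi_k\circ\kappa_k$. We claim that the matrix $\langle g_\lambda,\omega_I\rangle$ satisfies (14), uniformly in $k$.

By (W2), using duality for the negative order, $\|g_\lambda\|_{H^{\pm N}(\mathbb R^d)}\le C_Nh_\lambda^{\mp N}$. Pairing $H^N$ with $H^{-N}$ in both ways gives

$$|\langle g_\lambda,\omega_I\rangle|\le C_N\min\{h_\lambda/h_I,\,h_I/h_\lambda\}^N.$$

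Next, split $\mathbb R^d$ into the points nearer to $y_\lambda$ and the remaining points. On each part use Cauchy–Schwarz and the decay (W3) of the function centred farther away. This gives

$$|\langle g_\lambda,\omega_I\rangle|\le C_N\big(1+|y_\lambda-y_I|/\max\{h_\lambda,h_I\}\big)^{-N}.$$

The geometric mean of the two bounds proves the claim.

**Analysis.** Let $f\in F^\sigma_{pq}(M,v)$ and take $\zeta=J_k$. The sequence $\Phi(\chi_kf)$ is supported in $\Lambda(k)$, and

$$\langle\chi_kf,\psi_\lambda\rangle=\langle f_k,g_\lambda\rangle=\sum_I\langle g_\lambda,\omega_I\rangle\langle f_k,\omega_I\rangle.$$

Lemma 6 gives $\|\Phi(\chi_kf)\|_k\le C\|f_k\|_{F^\sigma_{pq}}$. Now $\Phi f=\sum_k\Phi(\chi_kf)$. The balls $B(k,3r_1)$ have bounded overlap, and $v\asymp v(k)$ on each of them. Hence $\|\Phi f\|_{f^\sigma_{pq}(v)}\le C\|f\|_{F^\sigma_{pq}(M,v)}$.

**Synthesis.** Let $c\in f^\sigma_{pq}(v)$. For fixed $k$ the entries $c_{k,n}$ grow at most polynomially in $n$. By (12), $f=\Psi c$ is a distribution with $\Phi f=c$. Taking $\zeta=\chi_k\circ\kappa_k$, we have

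$$\langle f_k,\omega_I\rangle=\sum_{\lambda\in\Lambda(k)}\langle g_\lambda,\omega_I\rangle c_\lambda.$$

Lemma 6 gives $\|f_k\|_{F^\sigma_{pq}}\le C\|c1_{\Lambda(k)}\|_k$. Multiply by $v(k)$, take the $\ell^p$ norm, and use bounded overlap again. This gives $\|f\|_{F^\sigma_{pq}(M,v)}\le C\|c\|_{f^\sigma_{pq}(v)}$.

**Besov spaces and bases.** The balls $B(\lambda,h_\lambda/2)$ have volume $\asymp h_\lambda^d$, so $f^\sigma_{pp}(v)=b^\sigma_{pp}(v)$. The standard interpolation formula for geometrically weighted $\ell^p$ sums [BL, §5.6] gives

$$\big(b^{\sigma-1}_{pp}(v),b^{\sigma+1}_{pp}(v)\big)_{1/2,q}=b^\sigma_{pq}(v).$$

This proves the Besov case. If $p,q<\infty$, the unit vectors are an unconditional basis of both sequence spaces, by dominated convergence. ∎

## 7. Proof of Corollary D

Every connected manifold carries a metric of bounded geometry [Gr]. Write $d\mu=b^2\,d\mathrm{vol}$ with $b>0$ smooth. Then $(b^{-1}\psi_\lambda)$ is an orthonormal basis of $L^2(\mu)$, and its coefficient map is $f\mapsto\Phi(bf)$. Multiplication by $b$ is an automorphism of each of $\mathscr D,\mathscr D^F,\mathscr E,\mathscr E',\mathscr D'$. The set $\Gamma$ is infinite because $M$ is noncompact. So (10)–(12) prove the first assertion.

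For an open set $\Omega$, connected or not, we choose the metric explicitly. There is a smooth function $\tilde\delta\asymp\delta$ on $\Omega$ with $|\partial^\alpha\tilde\delta|\le C_\alpha\delta^{1-|\alpha|}$. Take $\tilde\delta=r/(1+r)$, where $r$ is the regularized distance to $\mathbb R^d\setminus\Omega$ [St, Ch. VI, §2], or $\tilde\delta=1$ if $\Omega=\mathbb R^d$.

Let $M$ be $\Omega$ with the metric $\tilde\delta^{-2}dx^2$. In the charts $y\mapsto x+\delta(x)y$, $|y|<1/2$, this metric is uniformly equivalent to the Euclidean one and has uniformly bounded derivatives of each order. Hence $M$ has bounded geometry. The preceding argument applies with $b=\tilde\delta^{d/2}$, since (10)–(12) do not require connectedness.

The same charts show that all products of real powers of $\delta$ and $1+|x|$ are weights, and that

$$\sum_{i\le m}|\nabla^i(bf)|\asymp\delta^{d/2}\sum_{|\alpha|\le m}\delta^{|\alpha|}|\partial^\alpha f|.\tag{15}$$

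Since $d\mathrm{vol}\asymp\delta^{-d}dx$, multiplication by $b$ maps the weighted Sobolev space of the corollary isomorphically onto $F^m_{p2}(M,\delta^{-a-d/2+d/p})$. Theorem C applies to this space.

Finally put $w=(1+|x|)/\delta$. By Taylor's formula, $\mathscr S(\Omega)$ is the Fréchet space of all $f\in C^\infty(\Omega)$ such that $w^l\partial^\alpha f$ is bounded for all $l$ and $\alpha$. By (15) and (11), the coefficient map is an isomorphism from $\mathscr S(\Omega)$ onto

$$\Big\{c:\ \sup_{k,n}w(k)^l(1+n)^l|c_{k,n}|<\infty\text{ for all }l\Big\}.$$

The sublevel sets of $w$ are compact in $\Omega$, so $w(k)(1+n)\to\infty$ on $\Gamma\times\mathbb N$. The finite coordinate projections therefore converge to the identity uniformly on bounded sets. Hence the unit vectors are an unconditional basis of this space and of its strong dual. ∎
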